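\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Plates, elastic bodies and corners:\\ The heat trace of elliptic systems on polygons}
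\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the contribution of corners to the heat trace of a self-adjoint coercive elliptic system on a polygon. The system has constant coefficients and may be of any order. The answer is given by an integral of the logarithm of the characteristic determinants that govern the singularities of static solutions at the vertices. This extends the classical corner formula for the Laplacian to problems in which the variables do not separate. For the Lam\'e system and the Kirchhoff plate, clamped or free, we obtain a closed formula valid on curvilinear polygons, and deduce that one can hear the corners of an elastic body. The proof rests on an exact trace identity on a cylinder and on transfer matrices in the angular variable.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preliminaries}
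Let $\Omega\subset\R^2$ be a polygon with interior angles $\alpha_1,\dots,\alpha_n$. As $t\to0^+$, the heat trace of the Dirichlet Laplacian satisfies
\begin{equation}\label{eq:kac}
\Tr \e^{t\Delta}=\frac{|\Omega|}{4\pi t}-\frac{|\partial\Omega|}{8\sqrt{\pi t}}+\sum_{j=1}^n\frac{\pi^2-\alpha_j^2}{24\pi\alpha_j}+O(t^\infty),
\end{equation}
see \cite{Kac,MS,vdBS}. The corner term has been found for conical singularities \cite{Ch}, and for curvilinear polygons with other boundary conditions \cite{NRS}. It shows that a simply connected drum with corners cannot be isospectral to a smooth one \cite{LR}. These computations depend on separation of variables in a sector.

For the equations of elasticity and of plate bending, the variables in a sector do not separate, and much less is known. If the boundary is smooth, there is a complete expansion \cite{Gr,See}, and its first two coefficients are explicit, see \cite{SV,CFLV,CM}. The third coefficient for smooth boundaries is discussed in \cite{BH} for plates, on a physical level of rigour, and in \cite{Liu} for the Lam\'e operator; we do not use these works. The theory of cone operators \cite{Le,Gil,GKM} provides heat expansions near a conical point, in which the contribution of the point is a regularised trace on the model cone. To the best of our knowledge, the analogue of the last sum in \eqref{eq:kac} has not been evaluated for the Lam\'e system, for a clamped or free plate, or for general systems. The purpose of the present paper is to evaluate it.

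\subsection{Elliptic systems on polygons. Characteristic determinants}
By a \emph{polygon} we mean a bounded connected Lipschitz domain $\Omega\subset\R^2$ whose boundary consists of segments $I_1,\dots,I_n$, meeting at $n$ vertices with angles $\alpha_j\in(0,2\pi)$. Holes are allowed, and so is the angle $\pi$. If $\chi$ denotes the Euler characteristic of $\Omega$, then
\begin{equation}\label{eq:GB}
\sum_{j=1}^n(\pi-\alpha_j)=2\pi\chi .
\end{equation}

Fix $m,N\in\mathbb N$. For $\C^N$-valued functions $u$, consider the energy
\[
\fa[u]=\int_\Omega E(\nabla^m u),
\]
where $E$ is a Hermitian form with constant coefficients in the derivatives of order exactly $m$. On each side $I_j$ fix subspaces $Y_0^j\subset\dots\subset Y^j_{m-1}\subset\C^N$. We call $u$ \emph{admissible} if
\begin{equation}\label{eq:bc}
\partial_n^k u\in Y^j_k\quad\text{on }I_j,\qquad k=0,\dots,m-1,\quad j=1,\dots,n .
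\end{equation}
A side is \emph{clamped} if all its subspaces are zero, and \emph{free} if they all equal $\C^N$. Since the subspaces are nested, multiplication by a smooth scalar function preserves \eqref{eq:bc}. We assume that for some $c_0>0$ and all admissible $u\in H^m(\Omega)$,
\begin{equation}\label{eq:korn}
\fa[u]\ge0,\qquad \fa[u]+\|u\|^2_{L^2(\Omega)}\ge c_0\|u\|^2_{H^m(\Omega)} .
\end{equation}
Let $A$ be the self-adjoint operator in $L^2(\Omega;\C^N)$ associated with $\fa$. By Korn's inequality, this setting includes anisotropic elasticity with any arrangement of clamped, free and sliding sides.

The \emph{tangent cones} of $\Omega$ are the sectors $K_j$ at the vertices, the half-planes $K_j'$ along the sides, and the plane $\R^2$. Each is translated so that its vertex is at the origin, and its boundary rays inherit the conditions \eqref{eq:bc}.

Let $(r,\theta)$ be polar coordinates and let $\tau\in\R$. If $u=r^{m-1+\ii\tau}w(\theta)$, then $r^2E(\nabla^mu)$ depends only on $\theta$. Denote its integral over an interval $J=(\theta_-,\theta_+)$ by $\fb_\tau^J[w]$. The Euler--Lagrange equation of this form is a regular system of ordinary differential equations of order $2m$. Its solutions on $\R$ form a space $\mathcal S(\tau)$ of dimension $2mN$. They correspond to static solutions $u$ that are homogeneous of degree $m-1+\ii\tau$.

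Put $y_\theta(w)=(w,w',\dots,w^{(m-1)})(\theta)\in\C^{mN}$. Integration by parts defines the conormal data $p_\theta(w)\in\C^{mN}$:
\begin{equation}\label{eq:green}
\fb^J_\tau(w,\tilde w)=\Big[p_\theta(w)\cdot\overline{y_\theta(\tilde w)}\Big]_{\theta=\theta_-}^{\theta=\theta_+},\qquad w\in\mathcal S(\tau),\ \tilde w\in H^m(J).
\end{equation}
The map $(y_\theta,p_\theta):\mathcal S(\tau)\to\C^{2mN}$ is an isomorphism. By \eqref{eq:green}, the form $p_\theta(w)\cdot\overline{y_\theta(\tilde w)}-y_\theta(w)\cdot\overline{p_\theta(\tilde w)}$ on $\mathcal S(\tau)$ is independent of $\theta$. We may therefore fix a basis of $\mathcal S(\tau)$ in which
\begin{equation}\label{eq:unimod}
|\det(y_\theta,p_\theta)|=1\qquad\text{for all }\theta .
\end{equation}
On a boundary ray, \eqref{eq:bc} is equivalent to $y_\theta(w)\in Y:=Y_0\oplus\dots\oplus Y_{m-1}$. Let $\Pi$ be the orthogonal projection onto $Y$. The essential and natural boundary conditions together read $\Gamma_\theta w=0$, where $\Gamma_\theta:=(1-\Pi)y_\theta+\Pi p_\theta$.

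\begin{definition}
The \emph{characteristic determinant} of a sector or half-plane $K=\{\theta_-<\theta<\theta_+\}$ is
\[
D_K(\tau):=|\det(\Gamma_{\theta_-},\Gamma_{\theta_+})|.
\]
For any tangent cone $K$, let $\mathcal P_k(K)$ be the space of admissible homogeneous $\C^N$-valued polynomials of degree $k$ on $K$, and set
\[
\mathcal J_K:=\sum_{k=0}^{m-2}\frac{m-1-k}{m}\,\dim\mathcal P_k(K).
\]
\end{definition}

The determinant $\det(\Gamma_{\theta_-},\Gamma_{\theta_+})$ is a classical object: its complex zeros give the exponents of corner singularities \cite{Wi,Ko,KMR}. Note that $\mathcal J_{\R^2}=N(m^2-1)/6$, and that all the numbers $\mathcal J_K$ vanish for second order systems.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\Omega$ be a polygon, and let \eqref{eq:korn} hold. Then, as $t\to0^+$,
\begin{equation}\label{eq:expansion}
\Tr\e^{-tA}=a_0|\Omega|\,t^{-1/m}+\sum_{j=1}^n a_{1,j}|I_j|\,t^{-1/(2m)}+c(\Omega)+O(t^\infty),
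\end{equation}
where $a_0$ and $a_{1,j}$ are the usual coefficients of the plane and of the half-planes $K'_j$, and
\begin{equation}\label{eq:main}
c(\Omega)=-\frac1{4\pi m}\int_\R\log D(\tau)\dd\tau+\sum_{j=1}^n\big(\mathcal J_{K_j}-\mathcal J_{K_j'}\big)+\frac{N(m^2-1)}6\chi .
\end{equation}
Here
\begin{equation}\label{eq:D}
D(\tau):=(2\sinh\pi|\tau|)^{2mN\chi}\prod_{j=1}^n\frac{D_{K_j}(\tau)}{D_{K'_j}(\tau)},
\end{equation}
and the integral converges absolutely.
\end{theorem}

Thus the constant term, which is defined by the high frequency behaviour of the spectrum, is determined by finitely many determinants of the static problem.

We now specialise to the two basic problems of isotropic elasticity:
\begin{itemize}
\item \emph{the Lam\'e system}: $m=1$, $N=2$, $E=2\mu|e(u)|^2+\lambda|\operatorname{div}u|^2$, where $e(u)$ is the strain tensor, $\mu>0$ and $\lambda+\mu>0$;
\item \emph{the Kirchhoff plate}: $m=2$, $N=1$, $E=(1-\nu)|\nabla^2u|^2+\nu|\Delta u|^2$, where $-1<\nu<1$.
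\end{itemize}
Let the whole boundary be either clamped or free. Define $q\in(0,1]$ by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
q&\text{clamped}&\text{free}\\\hline
\text{Lam\'e system}&(\lambda+\mu)/(\lambda+3\mu)&1\\
\text{plate}&1&(1-\nu)/(3+\nu)
\end{array}
\]
and put
\begin{equation}\label{eq:Psi}
\Psi_q(\alpha):=\frac{(\pi-\alpha)^2}{12\pi\alpha}-\frac1{2\pi}\int_0^\infty\log\left(1-\frac{q^2\tau^2\sin^2\alpha}{\sinh^2\alpha\tau}\right)\dd\tau .
\end{equation}
A \emph{curvilinear polygon} is a bounded connected Lipschitz domain whose boundary is $C^\infty$ up to finitely many corners, with angles $\alpha_j\in(0,2\pi)\setminus\{\pi\}$. The set of corners may be empty.

\begin{theorem}\label{thm:elastic}
For each of the four problems above and each curvilinear polygon $\Omega$,
\begin{equation}\label{eq:elastic}
\Tr\e^{-tA}=a_0|\Omega|\,t^{-1/m}+a_1|\partial\Omega|\,t^{-1/(2m)}+\frac m3\chi+\frac1m\sum_j\Psi_q(\alpha_j)+o(1)
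\end{equation}
as $t\to0^+$. If the sides are straight, the remainder is $O(t^\infty)$.
\end{theorem}

Both terms in \eqref{eq:Psi} are positive for $\alpha\neq\pi$. Hence we have

\begin{corollary}
For each of the four problems, a curvilinear polygon with at least one corner is not isospectral to any smooth domain having at least as many holes. In particular, a simply connected elastic body or plate with a corner is not isospectral to any smooth one.
\end{corollary}

\begin{remark}
For a traction-free elastic body, the constant term does not depend on the Lam\'e parameters.
\end{remark}

\subsection{Examples}

\begin{example}[The Laplacian]
For the Dirichlet Laplacian, a sector of angle $\alpha$ has $D_K(\tau)=\sinh(\alpha\tau)/\tau$. Since
\begin{equation}\label{eq:dilog}
\int_\R\log\big(1-\e^{-2\alpha|\tau|}\big)\dd\tau=-\frac{\pi^2}{6\alpha},
\end{equation}
Theorem \ref{thm:main} gives $c(\Omega)=\sum_j\big(\frac{\pi}{24\alpha_j}-\frac1{24}\big)+\frac\chi{12}$. By \eqref{eq:GB}, this is the sum in \eqref{eq:kac}.
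\end{example}

\begin{example}[The clamped square plate]
Here $\Psi_1(\pi/2)\approx0.1214$, so that $c(\Omega)=\frac23+2\Psi_1(\pi/2)\approx0.909$. For a smooth simply connected plate the constant term is $\frac23$.
\end{example}

Polygons having both clamped and free sides, such as cantilever plates, are treated in Remark \ref{rem:mixed}.

\subsection{Plan of the paper}
In Section \ref{sec:loc} we express $c(\Omega)$ as an alternating sum over the tangent cones, in which all divergences cancel. In Section \ref{sec:cyl} we pass from each cone to a cylinder. The spectral parameter then becomes an exponential potential wall, and changing the parameter merely translates the wall. This yields an exact trace identity, Lemma \ref{lem:identity}, which replaces separation of variables and is the main step of the proof. In Section \ref{sec:det} we reduce the resulting expression to finite determinants and prove Theorem \ref{thm:main}. Theorem \ref{thm:elastic} is proved in Section \ref{sec:elastic}.

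Several ideas have predecessors. The passage to a cylinder is Kondratiev's \cite{Ko}. For conformally invariant theories, a link between corner terms and the free energy of a strip was found by Cardy and Peschel \cite{CP}. Lemma \ref{lem:identity} is similar in spirit to the trace formulae for step-like perturbations in \cite{Pu,GLMST}. Section \ref{sec:det} uses the standard reduction of one-dimensional determinants to boundary data, cf.\ \cite{Fo,BFK}.

Below, $\|\cdot\|_p$ denotes the Schatten norms of operators, and $c,C$ denote positive constants.

\section{Locality. Reduction to tangent cones}\label{sec:loc}

\subsection{A locality lemma}
Let $X$ be a domain in the plane or in a cylinder, and let $H\ge0$ be the operator associated with a closed form $\fh$ on admissible functions on $X$. We assume that $\fh[u]$ is the integral of a Hermitian form in the derivatives of $u$ of order at most $m$, with smooth coefficients, plus $\int V|u|^2$ with $V\ge0$. Let $O$ be a bounded open set such that $U=X\cap O$ is Lipschitz, and suppose that for some $M\ge0$,
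\begin{equation}\label{eq:loccoer}
\|u\|^2_{H^m(U)}+M\|u\|^2_{L^2(U)}\le C_0\big(\fh[u]+\|u\|^2\big).
\end{equation}
Two such operators $H,\tilde H$ \emph{agree in $O$} if their underlying domains, integrands and conditions \eqref{eq:bc} coincide in $O$. Let $\phi$ be a bounded function with compact support in $O$.

\begin{lemma}\label{lem:loc}
Let $k\in\mathbb N$ and $t_0>0$.
\begin{itemize}
\item[(a)] If $H$ and $\tilde H$ agree in $O$ and both satisfy \eqref{eq:loccoer}, then
\[
\|\phi(\e^{-tH}-\e^{-t\tilde H})\phi\|_1\le C(t^{-1}+M)^{-k}\qquad\text{for }0<t\le1 .
\]
\item[(b)] $\|\phi\,\e^{-tH}\|_1\le C(1+M)^{-k}$ for $t\ge t_0$.
\item[(c)] If $H_i\to H$ in the strong resolvent sense, and the assumptions above hold uniformly in $i$, then $\|\phi(\e^{-tH_i}-\e^{-tH})\|_2\to0$ for each $t>0$.
\end{itemize}
The constants depend only on $k$, $t_0$, $C_0$, $O$, $U$, $\phi$ and bounds for the coefficients in $U$. They do not depend on $V$ or $M$.
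\end{lemma}

\begin{proof}
Let $|z|\ge1$ and $|\arg z|\ge\pi/4$. Put $\Lambda=|z|+M$, $R=(H-z)^{-1}$ and $S=(H+|z|)^{-1/2}$, and define $\tilde R,\tilde S$ in the same way. The operators $S^{-1}RS^{-1}$ and $\tilde S^{-1}\tilde R\tilde S^{-1}$ are uniformly bounded.

Choose real $\eta_1,\dots,\eta_l\in C_0^\infty(O)$ with $\eta_1=1$ near $\supp\phi$ and $\eta_{i+1}=1$ near $\supp\eta_i$. Let $C_i$ be the operator of the form $\fh(\eta_iu,\tilde u)-\fh(u,\eta_i\tilde u)$. Then
\[
\eta_i\tilde R-R\eta_i=RC_i\tilde R,\qquad \eta_iR-R\eta_i=RC_iR,\qquad \eta_iC_{i+1}=0 .
\]
Inserting $\phi=\phi\eta_i$ successively for $i=l,l-1,\dots,1$, we obtain
\begin{equation}\label{eq:iter}
\phi(\tilde R-R\eta_l)=\phi RC_1RC_2\cdots RC_l\tilde R .
\end{equation}
The potential does not enter $C_i$, and in each term of $C_i$ one of the two functions carries at most $m-1$ derivatives. By \eqref{eq:loccoer} and interpolation, for $|\beta|\le m-1$ the operator $\partial^\beta S$ has norm $O(\Lambda^{-1/(2m)})$ into $L^2(U)$, and norm $O(1)$ into $H^1(U)$. Hence the $j$-th singular value of $SC_iS$, or of $SC_i\tilde S$, is at most $C\min(\Lambda^{-1/(2m)},j^{-1/2})$. The Schatten $4$-norm of these operators is therefore $O(\Lambda^{-1/(4m)})$, and for $l\ge4$ the trace norm of \eqref{eq:iter} is $O(\Lambda^{-l/(4m)})$. Integrating against $\e^{-tz}$ over the contour $|\arg(z+2/t)|=\pi/4$, with $l$ large, gives
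\begin{equation}\label{eq:oneside}
\|\phi(\e^{-t\tilde H}-\e^{-tH}\eta_l)\|_1\le C(t^{-1}+M)^{-k},\qquad 0<t\le 1 .
\end{equation}
This proves (a).

For (b), use \eqref{eq:oneside} to compare $H$ with the operator obtained by restricting $\fh$ to functions supported in $O$ and taking the closure. By \eqref{eq:loccoer}, the $j$-th eigenvalue of that operator is at least $c(j^m+M)-1$. It remains to note that $\|\phi\,\e^{-tH}\|_1$ is non-increasing in $t$.

In (c), by \eqref{eq:loccoer} the operators $\phi\,\e^{-tH_i}$ map the unit ball into a fixed compact set. Their adjoints converge strongly, so they converge in norm. Their trace norms are bounded by (b), and (c) follows.
\end{proof}

\subsection{Cancellation between tangent cones}
Let $\mathcal K$ be the family consisting of the sectors $K_j$ with sign $\eps_K=1$, the half-planes $K_j'$ with sign $\eps_K=-1$, and $|\chi|$ copies of $\R^2$ with $\eps_K=\operatorname{sgn}\chi$.

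Fix at least three directions, including those of all boundary rays of these cones, and call them \emph{cuts}. They divide the unit circle into \emph{elementary arcs}. The \emph{germ} of a cone at a cut records which of the two adjacent arcs belong to the cone and, if only one does, the boundary condition at the cut. The following is a version of the Brianchon--Gram relation.

\begin{lemma}\label{lem:balance}
The signs $\eps_K$ of the cones containing a given elementary arc add up to zero. So do the signs of the cones having a given non-empty germ at a given cut.
\end{lemma}

\begin{proof}
Each of the two boundary rays of $K'_j$ is a boundary ray of the sector at one of the ends of $I_j$, with the same germ. This is a bijection between the boundary rays of the half-planes and those of the sectors, which proves the claim for one-sided germs. It follows that $\sum\eps_K\one_K$ takes the same value on all elementary arcs. Its integral over the circle is $\sum\alpha_j-n\pi+2\pi\chi=0$, so this value is zero. The claim for two-sided germs follows by subtraction.
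\end{proof}

\subsection{The three-term expansion}
Applying \eqref{eq:korn} to functions concentrated near a point and rescaling, we get
\begin{equation}\label{eq:conekorn}
\int_K E(\nabla^mu)\ge c_0\|\nabla^mu\|^2_{L^2(K)}
\end{equation}
for all admissible $u\in H^m(K)$ on each tangent cone $K$. Let $A_K$ be the corresponding operator.

By Lemma \ref{lem:loc}(b), the measure $G\mapsto\Tr(\one_G\e^{-tA_K}\one_G)$ has a locally integrable density $k_K(t,\cdot)$, which we extend by zero to $\R^2$. We define $k_\Omega$ in the same way. Part (a) of the lemma estimates local $L^1$ distances between such densities. By homogeneity,
\begin{equation}\label{eq:scale}
k_K(t,\mathbf x)=\rho^{-2}k_K(\rho^{-2m}t,\mathbf x/\rho),\qquad\rho>0 .
\end{equation}

For the plane, $k_K=a_0t^{-1/m}$. For $K'_j$, we have $k_K=a_0t^{-1/m}+\beta_j(t,y)$, where $y$ is the distance to the boundary. Lemma \ref{lem:loc}(a) and \eqref{eq:scale} give $\int_\rho^\infty|\beta_j(1,y)|\dd y=O(\rho^{-\infty})$ as $\rho\to\infty$. Set $a_{1,j}=\int_0^\infty\beta_j(1,y)\dd y$.

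Let $I$ be the side $I_j$, or a boundary ray corresponding to it. Let $\beta_I(t,\mathbf x)$ equal $\beta_j(t,\operatorname{dist}(\mathbf x,I))$ if $\mathbf x$ lies on the inner side of $I$ and projects orthogonally into $I$, and zero otherwise. For a sector $K$ with boundary rays $I,I'$, define
\begin{equation}\label{eq:dK}
d_K:=k_K-a_0t^{-1/m}\one_K-\beta_I-\beta_{I'} .
\end{equation}

\begin{proposition}\label{prop:exp}
The integrals $\int_{\R^2}|d_K|$ and $c_K:=\int_{\R^2}d_K$ are finite and independent of $t$. The expansion \eqref{eq:expansion} holds with $c(\Omega)=\sum_jc_{K_j}$. Moreover,
\begin{equation}\label{eq:sumd}
\sum_{j=1}^n d_{K_j}=\sum_{K\in\mathcal K}\eps_Kk_K .
\end{equation}
\end{proposition}

\begin{proof}
Near any point other than the vertex, $A_K$ agrees with the operator of a half-plane or of the plane. Hence $\int_{1<r<2}|d_K|=O(t^\infty)$. The function $d_K$ obeys \eqref{eq:scale}, and summation over dyadic annuli gives $\int_{r>\delta}|d_K|=O(t^\infty)$ for each $\delta>0$. This and \eqref{eq:scale} prove the first claim.

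Now translate each $d_{K_j}$ back to its vertex, and consider
\[
k_\Omega-a_0t^{-1/m}\one_\Omega-\sum_j\beta_{I_j}-\sum_jd_{K_j}.
\]
By Lemma \ref{lem:loc}(a), its $L^1$ norm is $O(t^\infty)$ in a neighbourhood of any point of the plane. Outside a large disk the same is true of each term separately. Integration gives \eqref{eq:expansion}.

Finally, the expression \eqref{eq:dK} vanishes for a half-plane. When we add up these expressions with the signs $\eps_K$, the terms containing $a_0$ and $\beta$ cancel by Lemma \ref{lem:balance} and its proof. This gives \eqref{eq:sumd}.
\end{proof}

\section{Auxiliary problems on a cylinder}\label{sec:cyl}

\subsection{Change of variables}
Fix a tangent cone $K$, and let $J$ be its angular interval; for the plane, $J$ is the circle. Put $x=\log r$ and $u=r^{m-1}w(x,\theta)$. Then
\begin{equation}\label{eq:change}
\int_KE(\nabla^mu)=\fb[w],\qquad \|u\|^2_{L^2(K)}=\int_{\R\times J}V|w|^2,\qquad V:=\e^{2mx},
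\end{equation}
where the form $\fb$ is invariant under translations in $x$. The Fourier transform in $x$ decomposes $\fb$ into the forms $\fb_\tau=\fb_\tau^J$. Let $B$ and $B(\tau)$ be the operators of $\fb$ and $\fb_\tau$ on admissible $H^m$ functions.

\begin{lemma}\label{lem:coer}
Let $w\in H^m(J)$ be admissible, $\sigma\ge0$, and $\Lambda=\sigma+\tau^{2m}$. Then
\begin{align}
\fb_\tau[w]&\ge c\,\tau^2(1+\tau^2)^{m-1}\|w\|^2,\label{eq:low}\\
\fb_\tau[w]+\sigma\|w\|^2&\ge c\sum_{k=0}^m\Lambda^{1-k/m}\|w^{(k)}\|^2\qquad\text{if }\Lambda\ge1 .\label{eq:param}
\end{align}
\end{lemma}

\begin{proof}
Let $u=r^{m-1+\ii\tau}w$. Applying \eqref{eq:conekorn} to $u$ times a slowly varying cut-off function of $x$, we find that $\fb_\tau[w]\ge c_0\int_J|\nabla^mu|^2\dd\theta$ at $r=1$. There $\partial_r^mu=w\prod_{k=0}^{m-1}(k+\ii\tau)$, which gives \eqref{eq:low}. Also,
\[
|w^{(m)}|\le C|\nabla^mu|+C\sum_{k<m}(1+|\tau|)^{m-k}|w^{(k)}| .
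\]
Together with \eqref{eq:low} and interpolation, this gives \eqref{eq:param}.
\end{proof}

In particular, $\fb[w]+\|w\|^2\ge c\|w\|^2_{H^m(\R\times J)}$. The $j$-th eigenvalue of $B(\tau)$ is bounded below both by $c\tau^2$ and by $cj^{2m}-C$. Hence the heat trace of $B$ per unit length,
\[
\Theta_K(t):=\frac1{2\pi}\int_\R\Tr\e^{-tB(\tau)}\dd\tau,
\]
is finite, and
\begin{equation}\label{eq:Thetadecay}
\Theta_K(t)=O(t^{-1/2})\qquad\text{as }t\to\infty .
\end{equation}

\subsection{A trace identity}
For $g\ge0$ let $H_g=B+gV$ be the form sum, and write $H_K=H_1$.

\begin{lemma}\label{lem:identity}
For every $t>0$ the operator $V\e^{-tH_K}$ is of trace class, and
\[
\Tr\big(V\e^{-tH_K}\big)=\frac{\Theta_K(t)}{2mt}.
\]
\end{lemma}

\begin{proof}
Let $g\in[1,2]$. On the piece $\ell<x<\ell+1$ of the cylinder, Lemma \ref{lem:loc} applies to $H_g$ with $M=\e^{2m\ell}$, uniformly in $\ell\in\mathbb Z$. Summing the estimate (b) over $\ell$, we see that $\one_{\{x>-L\}}\e^{-sH_g}$ and $V\e^{-sH_g}$ are of trace class. The trace norm of the latter is bounded uniformly for $s\ge t/2$. In Duhamel's formula
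\[
\e^{-tH_g}-\e^{-tH_1}=-(g-1)\int_0^t\e^{-(t-s)H_1}V\e^{-sH_g}\dd s,
\]
one of $s$ and $t-s$ is at least $t/2$. Hence the left-hand side is of trace class. As $g\downarrow1$ we have $\e^{-sH_g}\to\e^{-sH_1}$ strongly, and dominated convergence gives
\begin{equation}\label{eq:deriv}
\lim_{g\downarrow1}\frac{\Tr(\e^{-tH_g}-\e^{-tH_1})}{g-1}=-t\Tr\big(V\e^{-tH_1}\big).
\end{equation}

We now compute the numerator in another way. Write $g=\e^{2mh}$ with $h>0$. Since $gV(x)=V(x+h)$, the operator $H_g$ is a translate of $H_1$. Therefore
\[
\Tr\big(\one_{\{x>-L\}}(\e^{-tH_g}-\e^{-tH_1})\big)=-\Tr\big(\one_{\{-L<x<-L+h\}}\e^{-tH_1}\big)=-\Tr\big(\one_{\{0<x<h\}}\e^{-tH_{g'}}\big),
\]
where $g'=\e^{-2mL}$. Let $L\to\infty$. By monotone convergence of forms \cite[Theorem VIII.3.11]{Ka}, $H_{g'}\to B$ in the strong resolvent sense. By Lemma \ref{lem:loc}(c), the right-hand side then tends to $-\Tr(\one_{\{0<x<h\}}\e^{-tB})=-h\Theta_K(t)$. Thus
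\[
\Tr(\e^{-tH_g}-\e^{-tH_1})=-\frac{\log g}{2m}\,\Theta_K(t),
\]
and the lemma follows from \eqref{eq:deriv}.
\end{proof}

\subsection{The Taylor polynomial at the vertex}
If $m\ge2$, the cylinder does not see the values of $u$ and of its low order derivatives at the vertex. We now account for this.

For an admissible $u\in H^m(K)$, let $Tu$ be its Taylor polynomial of degree $m-2$ at the origin; for $m=1$ put $T=0$. Let $A^\circ_K$ be the operator obtained by restricting the form of $A_K$ to $\ker T$. We identify $L^2(K)$ with $L^2(\R\times J)$ by the unitary map $u\mapsto ru$.

\begin{lemma}\label{lem:jets}
\begin{itemize}
\item[(a)] The operator $(A_K+1)^{-1}-(A^\circ_K+1)^{-1}$ has finite rank, and its trace is $\mathcal J_K$.
\item[(b)] If $\phi$ is bounded and has compact support in the closed cylinder, then, in the weak sense,
\[
\phi(A_K^\circ+1)^{-1}\phi=\int_0^\infty\phi V^{1/2}\e^{-tH_K}V^{1/2}\phi\dd t .
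\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The range of $T$ is $\bigoplus_{k\le m-2}\mathcal P_k(K)$. Indeed, each such polynomial is attained after multiplication by a cut-off function. Conversely, let $P$ be the lowest non-zero homogeneous part of $Tu$, of degree $k$. Then $P$ is the local $H^m$ limit of $\delta^{-k}u(\delta\,\cdot)$ as $\delta\to0$, so it is admissible. We subtract a cut-off multiple of $P$ and repeat.

Regard $T$ as a map onto its range. For $z>0$ put $P_z=(A_K+z)^{-1}T^*$ and $G(z)=TP_z$. Then
\[
(A_K+z)^{-1}-(A_K^\circ+z)^{-1}=P_zG(z)^{-1}P_z^*,\qquad G'(z)=-P_z^*P_z ,
\]
so the trace of the difference is $-\partial_z\log\det G(z)$. By scaling, the block of $G(z)$ between $\mathcal P_k$ and $\mathcal P_{k'}$ is proportional to $z^{-1+1/m+(k+k')/(2m)}$. Hence $\det G(z)=z^{-\mathcal J_K}\det G(1)$, which proves (a).

(b) By \eqref{eq:change}, for $\sigma>0$ the form of $H_K+\sigma$ corresponds to
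\[
\int_KE(\nabla^mu)+\|u\|^2+\sigma\|r^{-m}u\|^2
\]
on the admissible $u\in H^m(K)$ with $r^{-m}u\in L^2$. The resolvent at zero of the latter form is thus $V^{1/2}(H_K+\sigma)^{-1}V^{1/2}$. Its domain is contained in $\ker T$, and we claim that it is dense there. For $u\in\ker T$, Hardy's inequalities give
\[
\int_{r<1/2}r^{2(k-m)}(\log r)^{-2}|\nabla^ku|^2<\infty,\qquad k=0,\dots,m-1 .
\]
Let $\psi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. It follows that $\psi(\log r/\log\delta)u\to0$ in $H^m$ as $\delta\to0$, which proves the claim. By monotone convergence of forms, the resolvents converge strongly to $(A_K^\circ+1)^{-1}$ as $\sigma\downarrow0$. This gives (b).
\end{proof}

\subsection{The constant term as an integral}
Put $\Theta(t)=\sum_{K\in\mathcal K}\eps_K\Theta_K(t)$.

\begin{proposition}\label{prop:theta}
We have
\[
c(\Omega)=\frac1{2m}\int_0^\infty\Theta(t)\frac{\dd t}t+\sum_{K\in\mathcal K}\eps_K\mathcal J_K,
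\]
and the integral converges absolutely.
\end{proposition}

\begin{proof}
Partition the circle into arcs $W$ whose closures each contain exactly one cut, in the interior. By Lemma \ref{lem:balance}, the cones meeting $W$ can be arranged in pairs $(K,\tilde K)$ with $\eps_K=1$ and $\eps_{\tilde K}=-1$, so that the two problems agree over a neighbourhood of $\overline W$. For a family of operators $F=(F_K)_{K\in\mathcal K}$ and $\ell\in\mathbb Z$, set
\[
\operatorname{tr}_\ell F:=\sum_W\sum_{(K,\tilde K)}\Tr\big(\phi(F_K-F_{\tilde K})\phi\big),
\]
where $\phi$ is the indicator function of $\{\ell<x<\ell+1,\ \theta\in W\}$. This makes sense whenever the differences are of trace class, even if the individual terms are not.

Multiply \eqref{eq:sumd} by $\e^{-t}$ and integrate over $(0,\infty)\times\R^2$. By Proposition \ref{prop:exp} the integral converges absolutely, and
\[
c(\Omega)=\sum_\ell\int_0^\infty\e^{-t}\operatorname{tr}_\ell\big(\e^{-tA_K}\big)\dd t=\sum_\ell\operatorname{tr}_\ell\big((A_K+1)^{-1}\big).
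\]
In the second equality we used that, for each $\ell$ and each pair, the integral in $t$ converges in the trace norm by Lemma \ref{lem:loc}(a),(b). Now Lemma \ref{lem:jets}(a) gives
\[
c(\Omega)=\sum_\ell\operatorname{tr}_\ell\big((A^\circ_K+1)^{-1}\big)+\sum_{K}\eps_K\mathcal J_K .
\]

By Lemma \ref{lem:jets}(b), each difference occurring here is the integral over $t>0$ of
\[
\phi V^{1/2}\big(\e^{-tH_K}-\e^{-tH_{\tilde K}}\big)V^{1/2}\phi .
\]
For $t\le1$, Lemma \ref{lem:loc}(a) bounds the trace norm of this operator by $C\e^{2m\ell}(1+\e^{2m\ell})^{-2}$, which is summable in $\ell$. For $t\ge1$, by positivity and Lemma \ref{lem:identity}, the sum of the trace norms over $\ell$ is at most $(\Theta_K(t)+\Theta_{\tilde K}(t))/(2mt)$. This is integrable by \eqref{eq:Thetadecay}. We may therefore interchange the traces, the sum and the integral, and obtain
\[
\sum_\ell\operatorname{tr}_\ell\big((A^\circ_K+1)^{-1}\big)=\int_0^\infty\sum_K\eps_K\Tr\big(V\e^{-tH_K}\big)\dd t .
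\]
One more application of Lemma \ref{lem:identity} completes the proof.
\end{proof}

\section{Transfer matrices and determinants}\label{sec:det}

\subsection{Reduction to the cuts}
Let $K\in\mathcal K$, $\tau\ne0$ and $\sigma\ge0$. The values of $y_\theta(w)$ at the cuts lying in $\overline K$, for admissible $w$, form a Euclidean space $X_K$. It is the orthogonal sum of a copy of $\C^{mN}$ for each interior cut and of the space $Y$ for each boundary cut.

For $\xi\in X_K$, let $w_\xi$ be the function with data $\xi$ that solves the Euler--Lagrange equation of $\fb_\tau+\sigma$ on each elementary arc. It exists and is unique by \eqref{eq:low}. Define a positive definite Hermitian matrix $Q_K(\tau,\sigma)$ on $X_K$ by the form
\[
Q_K(\xi,\xi')=(\fb_\tau+\sigma)(w_\xi,w_{\xi'}),
\]
and put
\[
F(\tau,\sigma):=\sum_{K\in\mathcal K}\eps_K\log\det Q_K(\tau,\sigma).
\]

\begin{lemma}\label{lem:Fdecay}
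If $\Lambda=\sigma+\tau^{2m}$ is large enough, then $|F(\tau,\sigma)|\le C\Lambda^{-1/m}$.
\end{lemma}

\begin{proof}
Let $Q_K^0$ be the block diagonal part of $Q_K$, with one block for each cut. Each block depends only on the germ of $K$ at that cut. Hence $\sum\eps_K\log\det Q_K^0=0$ by Lemma \ref{lem:balance}.

Let $\xi$ and $\xi'$ be supported at two different cuts. Choose a smooth real function $\eta(\theta)$ equal to $1$ near the cut carrying $\xi'$, and to $0$ near all other cuts. The functions $\eta w_\xi$ and $(1-\eta)w_{\xi'}$ have zero data at every cut, so they are $(\fb_\tau+\sigma)$-orthogonal to $w_\xi$ and $w_{\xi'}$. Thus
\[
Q_K(\xi,\xi')=\fb_\tau(w_\xi,\eta w_{\xi'})-\fb_\tau(\eta w_\xi,w_{\xi'}).
\]
The right-hand side has total order at most $2m-1$ in $(\tau,\partial_\theta)$, and order at most $m$ in each function. By \eqref{eq:param}, its modulus is at most $C\Lambda^{-1/(2m)}Q_K(\xi,\xi)^{1/2}Q_K(\xi',\xi')^{1/2}$. So the matrix $(Q_K^0)^{-1/2}Q_K(Q^0_K)^{-1/2}-1$ has norm $O(\Lambda^{-1/(2m)})$. Its trace is zero, and therefore $\log\det Q_K-\log\det Q_K^0=O(\Lambda^{-1/m})$.
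\end{proof}

\begin{lemma}\label{lem:FD}
For $\tau\ne0$ we have $F(\tau,0)=\log D(\tau)$.
\end{lemma}

\begin{proof}
Let $\mathtt M$ be the transfer matrix around the full circle, that is, the map $w\mapsto w(\cdot+2\pi)$ on $\mathcal S(\tau)$. Put $D_{\R^2}=|\det(\mathtt M-1)|$. For an elementary arc $J=(\theta_-,\theta_+)$, put $D_J=|\det(y_{\theta_-},y_{\theta_+})|$. By \eqref{eq:unimod} we have $|\det\mathtt M|=1$, so $D_J$ and $D_K$ do not change if the angles are shifted by $2\pi$. We claim that
\begin{equation}\label{eq:glue}
D_K=\det Q_K(\tau,0)\prod_{J\subset K}D_J .
\end{equation}

Consider piecewise solutions, given by one element of $\mathcal S(\tau)$ for each elementary arc in $K$. Map such a solution to the jumps of $y$ and $p$ at the interior cuts, together with the values of $\Gamma$ at the boundary cuts. We compute the modulus of the determinant of this map in two ways. Eliminating the arcs one after another by means of \eqref{eq:unimod} gives $D_K$. Alternatively, take as coordinates the values of $y$ at both ends of every arc, which produces the factor $\prod D_J$. Split these coordinates into an element of $X_K$, the jumps of $y$, and the components $(1-\Pi)y$ at the boundary. By \eqref{eq:green}, the matrix becomes block triangular, with the diagonal blocks $1$ and $Q_K(\tau,0)$, up to the signs of the rows. This proves \eqref{eq:glue}.

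By Lemma \ref{lem:balance}, the factors $D_J$ cancel in $\prod_KD_K^{\eps_K}$. It remains to show that
\begin{equation}\label{eq:plane}
D_{\R^2}(\tau)=(2\sinh\pi|\tau|)^{2mN}.
\end{equation}
Let $L(\xi_1,\xi_2)$ be the symbol of the system. If $u$ is a static solution, then its derivatives of order $2m-1$ form a vector $\mathbf u$ with $2mN$ components, satisfying $\partial_2\mathbf u=\mathtt Z\,\partial_1\mathbf u$. Here $\mathtt Z$ is the companion matrix of $L(1,\zeta)$. Since $L$ is positive definite for real $\xi\neq0$, the matrix $\mathtt Z$ has $mN$ eigenvalues in each of the open upper and lower half-planes.

The solutions of this first order system that are homogeneous of degree $s=-m+\ii\tau$ are $r^s(\cos\theta+\mathtt Z\sin\theta)^s\mathbf u_0$. For $\tau\neq0$ the map $u\mapsto\mathbf u$ is injective on $\mathcal S(\tau)$, and hence bijective onto these solutions. So $\mathtt M$ has the eigenvalues $\e^{\pm2\pi\ii s}=\e^{\mp2\pi\tau}$, each of multiplicity $mN$. This gives \eqref{eq:plane}.
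\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Write $B_K(\tau)$ for the operator $B(\tau)$ of the cone $K$. Let $B_K^0(\tau)$ be the operator obtained from it by imposing zero data at all cuts. It is a direct sum over the elementary arcs, so the signed sum of the heat traces of the $B_K^0(\tau)$ is zero. If $P$ denotes the map $\xi\mapsto w_\xi$, then
\[
(B_K(\tau)+\sigma)^{-1}-(B^0_K(\tau)+\sigma)^{-1}=PQ_K^{-1}P^*,\qquad\partial_\sigma Q_K=P^*P .
\]
The trace of the left-hand side is therefore $\partial_\sigma\log\det Q_K$. It lies between $0$ and $C(\sigma+\tau^2)^{-1}$, by \eqref{eq:low} and because the rank is bounded. Integrating in $\sigma$, we get
\[
\int_0^\infty(1-\e^{-\sigma t})\big(\Tr\e^{-tB_K(\tau)}-\Tr\e^{-tB_K^0(\tau)}\big)\frac{\dd t}t=\log\frac{\det Q_K(\tau,\sigma)}{\det Q_K(\tau,0)}\le C\log\Big(1+\frac\sigma{\tau^2}\Big).
\]
The integrand is non-negative by the min-max principle, and the right-hand side is integrable in $\tau$. We may thus integrate in $\tau$, interchange the integrals, and sum over $K$ with signs:
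\[
\int_0^\infty(1-\e^{-\sigma t})\,\Theta(t)\frac{\dd t}t=\frac1{2\pi}\int_\R\big(F(\tau,\sigma)-F(\tau,0)\big)\dd\tau .
\]
By Lemma \ref{lem:Fdecay}, $\int_\R|F(\tau,\sigma)|\dd\tau=O(\sigma^{-1/(2m)})$ for large $\sigma$. In particular, $F(\cdot,0)$ is integrable. Letting $\sigma\to\infty$ and using Lemma \ref{lem:FD}, we find
\[
\int_0^\infty\Theta(t)\frac{\dd t}{t}=-\frac1{2\pi}\int_\R\log D(\tau)\dd\tau .
\]
Together with Propositions \ref{prop:exp} and \ref{prop:theta}, this proves Theorem \ref{thm:main}.\qed

\section{Elastic bodies and plates}\label{sec:elastic}
In this section we prove Theorem \ref{thm:elastic}. We treat straight polygons first, then smooth domains, and finally the general case. In all four problems $mN=2$, and the energy is invariant under rotations.

\subsection{Straight polygons}
Let $\zeta=r\e^{\ii\theta}$ and $s=\ii\tau\ne0$. We parametrise $\mathcal S(\tau)$ by four constants $c_1,\dots,c_4$. For $\varkappa\in\R$ put
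\[
f_\varkappa=\varkappa c_1\zeta^s-sc_2\zeta\bar\zeta^{s-1}-c_4\bar\zeta^s,\qquad
\tilde f_\varkappa=\varkappa c_2\bar\zeta^s-sc_1\bar\zeta\zeta^{s-1}-c_3\zeta^s .
\]

For the Lam\'e system we use the Kolosov--Muskhelishvili formulae \cite{Mu}. They state that $(u_1+\ii u_2,u_1-\ii u_2)=(f_\varkappa,\tilde f_\varkappa)$ with $\varkappa=(\lambda+3\mu)/(\lambda+\mu)$. They also state that the corresponding components of the traction on a ray are constant multiples of $\partial_rf_{-1}$ and $\partial_r\tilde f_{-1}$.

For the plate, the general solution is
\[
u=c_1\bar\zeta\zeta^s+c_2\zeta\bar\zeta^s+\frac{c_3\zeta^{s+1}+c_4\bar\zeta^{s+1}}{s+1},
\]
and $(\partial_{\bar\zeta}u,\partial_\zeta u)=-(f_{-1},\tilde f_{-1})$. By homogeneity, a ray is clamped exactly when $\nabla u=0$ on it. On the ray $\theta=0$, the bending moment and the effective shear force are
\begin{align*}
\Delta u-(1-\nu)\partial_1^2u&=\partial_1\big[4(c_1\zeta^s+c_2\bar\zeta^s)-(1-\nu)\partial_1u\big],\\
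\partial_2\Delta u+(1-\nu)\partial_1^2\partial_2u&=\partial_1^2\big[4\ii(c_1\zeta^s-c_2\bar\zeta^s)+(1-\nu)\partial_2u\big].
\end{align*}
They vanish exactly when both brackets do. This is equivalent to $f_\varkappa=\tilde f_\varkappa=0$ with $\varkappa=(3+\nu)/(1-\nu)$.

Thus in all four cases the boundary conditions on a ray are $f_\varkappa=\tilde f_\varkappa=0$, where $|\varkappa|=1/q$. These two functionals differ from $\Gamma_\theta$ by an invertible matrix. By rotation invariance, the modulus of its determinant is independent of $\theta$.

Impose the conditions at $\theta=0$ with parameter $\varkappa_1$, and at $\theta=\alpha$ with parameter $\varkappa_2$. Eliminating $c_3$ and $c_4$ leaves the determinant
\begin{equation}\label{eq:williams}
\det\begin{pmatrix}\varkappa_2\e^{2\ii s\alpha}-\varkappa_1&-s(\e^{2\ii\alpha}-1)\\-s(\e^{-2\ii\alpha}-1)&\varkappa_2\e^{-2\ii s\alpha}-\varkappa_1\end{pmatrix}
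=\varkappa_1^2+\varkappa_2^2-2\varkappa_1\varkappa_2\cosh2\alpha\tau+4\tau^2\sin^2\alpha ,
\end{equation}
cf.\ \cite{Wi}. Taking $\varkappa_1=\varkappa_2$, we obtain
\[
D(\tau)=(2\sinh\pi|\tau|)^{4\chi}\prod_{j=1}^n\frac{\sinh^2\alpha_j\tau-q^2\tau^2\sin^2\alpha_j}{\sinh^2\pi\tau}.
\]
The exponential factors cancel by \eqref{eq:GB}. Using \eqref{eq:dilog} and the identity
\[
\frac{\pi}{12\alpha}-\frac1{12}=\frac{(\pi-\alpha)^2}{12\pi\alpha}+\frac{\pi-\alpha}{12\pi},
\]
we find that the first term in \eqref{eq:main} equals $\frac1m\big(\frac\chi3+\sum_j\Psi_q(\alpha_j)\big)$. The sum of the differences $\mathcal J_{K_j}-\mathcal J_{K'_j}$ is zero. The last term in \eqref{eq:main} is $0$ for $m=1$ and $\chi/2$ for $m=2$. Hence
\begin{equation}\label{eq:straight}
c(\Omega)=\frac m3\chi+\frac1m\sum_j\Psi_q(\alpha_j),
\end{equation}
which proves Theorem \ref{thm:elastic} for straight polygons.

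\begin{remark}\label{rem:mixed}
Suppose that some sides are clamped and the others are free. The normalising factor of each boundary ray occurs once in the numerator of \eqref{eq:D} and once in the denominator. Hence \eqref{eq:main} holds with $D_{K_j}$ replaced by the modulus of \eqref{eq:williams}, and $D_{K'_j}$ by $4\varkappa^2\sinh^2\pi\tau$, using the parameters $\varkappa$ of the relevant sides. For a plate, $\mathcal J_K=\frac12$ if both rays of $K$ are free, and $\mathcal J_K=0$ otherwise.
\end{remark}

\subsection{Smooth boundaries}
For a function $f$ on $\overline\Omega$, set
\[
\mathcal E_\Omega(f,t):=\Tr(f\e^{-tA})-a_0t^{-1/m}\int_\Omega f-a_1t^{-1/(2m)}\int_{\partial\Omega}f .
\]
If $\partial\Omega$ and $f$ are smooth, then $\Tr(f\e^{-tA})$ has an expansion in powers of $t^{1/(2m)}$ with local homogeneous coefficients \cite{Gr,See}. By Euclidean invariance, it gives
\begin{equation}\label{eq:smooth}
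\mathcal E_\Omega(f,t)=\int_{\partial\Omega}\Big(\frac\gamma{2\pi}\kappa f+\gamma'\partial_nf\Big)+O(t^{1/(2m)}).
\end{equation}
Here $\kappa$ is the curvature, and $\gamma,\gamma'$ depend only on the problem. The remainder is uniform if $f$ and the boundary range over bounded sets in $C^\infty$. By Lemma \ref{lem:loc}(a), smoothness of the boundary is needed only near $\supp f$.

\begin{lemma}\label{lem:disk}
In all four problems, $\gamma=m/3$.
\end{lemma}

\begin{proof}
The number $\gamma$ is the coefficient of $z^{-2}$ in the expansion of $\Tr(A+z)^{-2}$, as $z\to\infty$, for the unit disk. Write $z=k^{2m}$. Put $(a,b)=(k/\sqrt{\lambda+2\mu},\,k/\sqrt\mu)$ for the Lam\'e system, and $(a,b)=(\e^{\ii\pi/4}k,\,\e^{-\ii\pi/4}k)$ for the plate. For $l\ge0$ let $P=aI_l'(a)/I_l(a)$ and $Q=bI_l'(b)/I_l(b)$, where $I_l$ is the modified Bessel function.

In the angular modes $\pm l$, the regular solutions of $(A+z)u=0$ are built from $I_l(ar)$ and $I_l(br)$. The determinant of the boundary conditions is a constant multiple of $I_l(a)I_l(b)k^2f_l$, with $f_l$ given in the following table:
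\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
&k^2f_l&f_l|_{k=0}\\\hline
\text{Lam\'e, clamped}&PQ-l^2&l/(l+1)\\
\text{Lam\'e, free}&(l^2+\frac{b^2}2-P)(l^2+\frac{b^2}2-Q)-l^2(P-1)(Q-1)&l(l-1)\\
\text{plate, clamped}&P-Q&1/(l+1)\\
\text{plate, free}&\mathcal M(a,P)\mathcal V(b,Q)-\mathcal M(b,Q)\mathcal V(a,P)&l^2(l-1)
\end{array}
\]
Here $\mathcal M(a,P)=a^2+(1-\nu)(l^2-P)$ and $\mathcal V(a,P)=a^2P+(1-\nu)l^2(1-P)$. The last column is given up to non-zero constant factors, and follows from $P=l+a^2/(2l+2)+O(a^4)$.

At $k=0$ the two Bessel solutions become linearly dependent. Passing to a basis that is holomorphic and non-degenerate at $z=0$ divides the determinant by $(ab)^lk^2$. The only exception is the mode $l=0$ of the Lam\'e system, where both solutions vanish at $k=0$ and a further factor $z$ must be removed. The resulting determinants are entire functions of $z$ of order less than one. By self-adjointness, their zeros are the negatives of the eigenvalues, with multiplicities. Hadamard's theorem gives
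\begin{equation}\label{eq:disk}
\Tr(A+z)^{-2}=\Tr(A_*+z)^{-2}-\sum_{l\in\mathbb Z}\partial_z^2\log f_{|l|}-\frac{2-m}{z^2}.
\end{equation}
Here $A_*$ is $-(\lambda+2\mu)\Delta_D\oplus-\mu\Delta_D$ or $\Delta_D^2$, respectively, and $\Delta_D$ is the Dirichlet Laplacian in the disk. By \cite{MS}, the coefficient of $z^{-2}$ in $\Tr(A_*+z)^{-2}$ is $1/(3m)$.

Let $\rho=l+|k|$ and $P_0=\sqrt{l^2+a^2}$. Debye's expansion \cite[Chapter 10]{Ol} gives
\[
\frac{P-l}{a^2}=\frac1{P_0+l}-\frac1{2P_0^2}+O(\rho^{-3}),\qquad\rho\to\infty,
\]
uniformly for small $|\arg k|$, and similarly for $Q$. Since $f_l$ is a polynomial in $l$, $k^2$, $(P-l)/a^2$ and $(Q-l)/b^2$, it follows that
\[
f_l=G(l,k)\big(1+G_1(l,k)+O(\rho^{-2})\big).
\]
The functions $G$ and $G_1$ are homogeneous in $(l,k)$, the latter of degree $-1$, and are smooth in $(l,k^2)$ for $l,k\ge0$ away from the origin. We use here that $G$ has no zeros. For $k>0$ this holds because $k^2G$ is the determinant of the half-plane problem at the point $-z<0$. For $k=0$ it follows from the last column of the table. That column also shows that, in all four cases,
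\[
G_1(l,0)=-1/l .
\]

We now evaluate the sum in \eqref{eq:disk}. By Cauchy's estimate in $z$, the terms $O(\rho^{-2})$ contribute $O(z^{-2}k^{-1})$. By the trapezoidal rule on each half-line, the sums of $\partial_z^2\log G$ and $\partial_z^2G_1$ may be replaced by integrals with the same error. The first integral is a multiple of $kz^{-2}$. For the second, Euler's identity gives $z\partial_zG_1=-\frac1{2m}\partial_l(lG_1)$, whence
\[
\int_\R\partial_zG_1(|l|,k)\dd l=\frac1{mz},\qquad -\int_\R\partial_z^2G_1(|l|,k)\dd l=\frac1{mz^2}.
\]
Therefore $\gamma=\frac1{3m}+\frac1m-(2-m)$, which equals $m/3$ for $m=1,2$.
\end{proof}

\subsection{Curvilinear polygons}
Let $\psi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi_\rho=\psi(r/\rho)$, where $r$ is the distance to a given vertex. Write $c(\alpha)$ for the constant $c_K$ of a sector $K$ of angle $\alpha$. By \eqref{eq:dK} and the decay of $\beta_j$,
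\begin{equation}\label{eq:calpha}
c(\alpha)=\lim_{R\to\infty}\mathcal E_K(\psi_R,1).
\end{equation}

We first show that
\begin{equation}\label{eq:single}
c(\alpha)=\frac m3\cdot\frac{\pi-\alpha}{2\pi}+\frac1m\Psi_q(\alpha).
\end{equation}
Let $g(\pi-\alpha)$ be the difference of the two sides. By \eqref{eq:straight} and \eqref{eq:GB}, we have $\sum_jg(\pi-\alpha_j)=0$ for every polygon. Cutting off a corner of a convex polygon shows that $g(\delta_1+\delta_2)=g(\delta_1)+g(\delta_2)$ whenever $\delta_1,\delta_2>0$ and $\delta_1+\delta_2<\pi$.

By Lemma \ref{lem:loc}(c), applied after a linear change of variables, $\mathcal E_K(\psi_R,1)$ is continuous in $\alpha\in(0,\pi)$. So $g$ is measurable on $(0,\pi)$, and hence linear there. The equilateral triangle shows that $g=0$ on $(0,\pi)$. A polygon with exactly one reflex angle then shows that $g=0$ on $(-\pi,0)$. This proves \eqref{eq:single}.

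Now let $\Omega$ be a curvilinear polygon. Fix a large $R$ and put $\rho=Rt^{1/(2m)}$. Decompose the constant function $1$ into three kinds of terms: the functions $\psi_\rho$ at the vertices, the dyadic pieces $\psi_{2^{i+1}\rho}-\psi_{2^i\rho}$ with $i\ge0$ up to a small fixed scale, and a remaining piece supported away from the vertices.

Rescale the $i$-th dyadic piece to unit size. The time becomes $(2^iR)^{-2m}$, and the boundary near the support is smooth, with uniform bounds. So \eqref{eq:smooth} applies with an error $O(2^{-i}R^{-1})$. The integrals of $\kappa\psi_\rho$ and $\partial_n\psi_\rho$ over $\partial\Omega$ are $O(\rho)$. Summing over $i$, we obtain, for fixed $R$ and $t\to0$,
\begin{equation}\label{eq:outer}
\mathcal E_\Omega(1,t)=\sum_{\text{vertices}}\mathcal E_\Omega(\psi_\rho,t)+\frac\gamma{2\pi}\int_{\partial\Omega}\kappa+O(R^{-1})+o(1),
\end{equation}
where the constant in $O(R^{-1})$ is independent of $t$ and $R$.

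Place a vertex at the origin, and let $K$ be its tangent sector. Since the angle is not $\pi$, there is a diffeomorphism $\Phi$ of $\R^2$ with $\Phi(0)=0$ and $D\Phi(0)=1$, equal to the identity outside a compact set, such that $\Phi(K)$ coincides with $\Omega$ near the origin. By Lemma \ref{lem:loc}(a), we may replace $\Omega$ by $\Phi(K)$ in $\mathcal E_\Omega(\psi_\rho,t)$.

Dilate by the factor $\delta^{-1}$, where $\delta=t^{1/(2m)}$, and transplant the problem unitarily to $K$ by the map $\delta^{-1}\Phi(\delta\,\cdot)$. The resulting forms have a common domain and are uniformly coercive. As $\delta\to0$, their coefficients converge boundedly and locally uniformly to those of $A_K$. Hence the operators converge to $A_K$ in the strong resolvent sense, and Lemma \ref{lem:loc}(c) gives $\mathcal E_\Omega(\psi_\rho,t)\to\mathcal E_K(\psi_R,1)$.

Letting first $t\to0$ and then $R\to\infty$ in \eqref{eq:outer}, and using \eqref{eq:calpha}, we conclude that
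\[
\lim_{t\to0^+}\mathcal E_\Omega(1,t)=\frac\gamma{2\pi}\int_{\partial\Omega}\kappa+\sum_jc(\alpha_j).
\]
By Lemma \ref{lem:disk}, \eqref{eq:single} and the Gauss--Bonnet formula, the right-hand side is the constant term in \eqref{eq:elastic}. This completes the proof of Theorem \ref{thm:elastic}.\qed

\end{document}
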